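# An elementary proof that normality of cut polytopes is minor closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsugi proved that the graphs with a normal cut polytope form a minor-closed class. His proof rests on the Seymour–Barahona–Mahjoub description of the cut polytope of a graph with no $K_5$ minor. We give a short proof of Ohsugi's theorem from first principles, including that description. The main tool is a Helly-type lemma for shortest paths.

## 1. Introduction

Let $G=(V,E)$ be a finite graph. For $X\subseteq V$, the *cut* $\delta(X)$ is the set of edges with exactly one end in $X$. We identify it with its incidence vector. Let $\mathrm{Cut}(G)$ be the convex hull of the cuts, and let $L(G)$ be the lattice they generate.

Call $G$ *normal* if, for every integer $k\ge1$, every point of $L(G)\cap k\,\mathrm{Cut}(G)$ is a sum of $k$ cuts. Repeated and empty cuts are allowed. This is the usual normality of the cut polytope, because the vectors $(\delta(X),1)$ generate $L(G)\times\mathbb Z$. We allow loops and parallel edges. They only add zero or repeated coordinates, so they do not affect normality.

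**Theorem** (Ohsugi [9, Theorem 2.3 and Corollary 2.4]). *Every minor of a normal graph is normal.*

### Previous proofs

Contraction is easy and was treated by Sturmfels and Sullivant [12]. The difficulty is deletion, under which the analogous property of the cut cone is not closed [5].

Adapting an idea of Laurent [7], Ohsugi lifts lattice points from $G-e$ to $G$. Lee [8, Section 4] recently used the same argument for each fixed $k$, and I know of no other proof. The argument quotes the non-normality of $K_5$, a description of $L(G)$, and the theorem of Seymour [11] and Barahona–Mahjoub [2] stated as Proposition 1 below.

Nearly all the depth lies in Proposition 1, to which there are two established routes.

- The classical route [1, 2, 11] uses Wagner's structure theorem for graphs with no $K_5$ minor. It treats the planar pieces by duality and matching theory.
- The other route goes through Guenin's characterization of weakly bipartite graphs [6]. Schrijver's short proof of that characterization [10] relies on Lehman's theorem on minimally non-ideal matrices. Geelen and Guenin [4] obtain it from a stronger theorem on integer packings of odd circuits.

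### What is new

The Theorem and Proposition 1 are known statements. The contribution is a short proof that needs none of the machinery above.

1. A Helly-type lemma (Lemma 2) and an averaging argument give Proposition 1 directly. No structure theorem, planarity, matching theory, Lehman's theorem or packing theorem is used. To my knowledge, the lemma and this derivation are new.
2. The lifting becomes a single rounding step, with no extremal bounds or case distinction: an even integer that is at least $-1$ is nonnegative.

The plan of lifting lattice points is Ohsugi's. Exchanging parts of two cuts, and building a $K_5$ minor around an edge and three paths, are ideas from [4, 10]. Beyond basic convexity, we use only the width-two case of Dilworth's theorem, whose short proof is included.

## 2. Proof of the Theorem

An *odd pair* $(C,F)$ consists of a cycle $C$, viewed as an edge set, and a subset $F\subseteq C$ of odd size. Cycles of length one and two are included. Write $x(D)=\sum_{f\in D}x_f$, and put

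$$\ell_{C,F}(x)=|F|-x(F)+x(C\setminus F).$$

A cut meets a cycle in an even number of edges. Hence

$$\ell_{C,F}(\delta(X))=\bigl|F\,\triangle\,(C\cap\delta(X))\bigr|\in\{1,3,5,\dots\}.\tag{1}$$

So $\mathrm{Cut}(G)$ is contained in the polytope

$$\mathrm{Met}(G)=\{x\in[0,1]^E:\ \ell_{C,F}(x)\ge1\text{ for all odd pairs }(C,F)\}.$$

**Proposition 1.** *If $G$ has no $K_5$ minor, then $\mathrm{Cut}(G)=\mathrm{Met}(G)$.*

We prove this in Sections 3 and 4. First we deduce the Theorem. Let $G$ be normal and let $e\in E$. We may assume that $G$ is simple. For each edge $uv$, the vector $\delta(\{u\})+\delta(\{v\})-\delta(\{u,v\})$ is then twice the unit vector of $uv$, so

$$2\mathbb Z^E\subseteq L(G).\tag{2}$$

**$G/e$ is normal.** The cuts of $G/e$ are the cuts of $G$ that avoid $e$. So a point of $L(G/e)\cap k\,\mathrm{Cut}(G/e)$, extended by $0$ on $e$, is a sum of $k$ cuts of $G$. All of them avoid $e$.

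**$G$ has no $K_5$ minor.** Suppose it has one. Partition $V$ into the five branch sets and singletons. Let $z$ be $0$ on edges inside a part and $2$ on all other edges. Then $z\in L(G)$ by (2), and $z/4$ is the average of $\delta(X)$ over all unions $X$ of parts. By normality, $z=\delta(X_1)+\dots+\delta(X_4)$.

Let $\sigma(v)\in\{\pm1\}^4$ record which of the sets $X_i$ contain $v$. On every edge $uv$ we have $\sigma(u)\cdot\sigma(v)=4-2z_{uv}$. So $\sigma$ is constant on each branch set, and its values there are five pairwise orthogonal nonzero vectors in $\mathbb R^4$. This is impossible.

**$G-e$ is normal.** Let $x\in L(G-e)\cap k\,\mathrm{Cut}(G-e)$. Every cut of $G-e$ extends to a cut of $G$, so $x$ has extensions

$$(x,p)\in L(G)\qquad\text{and}\qquad(x,r)\in k\,\mathrm{Cut}(G).$$

Choose an integer $j$ with $r\in[j,j+1]\subseteq[0,k]$. Let $q\in\{j,j+1\}$ have the parity of $p$, and put $z=(x,q)$. Then $z\in[0,k]^E$, and $z\in L(G)$ by (2).

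For an odd pair $(C,F)$, consider the slack

$$k\,\ell_{C,F}(z/k)-k=k(|F|-1)-2z(F)+z(C).$$

It is an even integer, since $z(C)$ is even for $z\in L(G)$. It is at least $-1$, since the slack at $(x,r)$ is nonnegative and $|q-r|\le1$. Hence it is nonnegative.

Thus $z\in k\,\mathrm{Met}(G)=k\,\mathrm{Cut}(G)$, and $z$ is a sum of $k$ cuts of $G$. Dropping the coordinate $e$ writes $x$ as a sum of $k$ cuts of $G-e$. ∎

## 3. A Helly-type lemma for shortest paths

Let $X,Y\subseteq V$, and let $K$ be a union of components of the induced subgraph $G[X\triangle Y]$. Every edge of $\delta(K)$ leaves $X\triangle Y$, so it lies in exactly one of $\delta(X)$ and $\delta(Y)$. Therefore

$$\delta(X\triangle K)+\delta(Y\triangle K)=\delta(X)+\delta(Y).\tag{3}$$

Call a family $\mathcal B$ of subsets of $V$ *closed* if $X\triangle K\in\mathcal B$ for all $X,Y\in\mathcal B$ and all such $K$.

**Lemma 2.** *Let $G$ have no $K_5$ minor, and let $e=st$ be an edge that is neither a loop nor a bridge. Give the other edges positive lengths, and call the shortest $s$–$t$ paths of $G-e$ geodesics. Let $\mathcal B$ be a closed family. Suppose that for any two geodesics, possibly equal, some member of $\mathcal B$ is disjoint from both. Then some member of $\mathcal B$ is disjoint from all geodesics.*

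*Proof.* Suppose not. Among the vertex sets that are unions of geodesics and meet every member of $\mathcal B$, choose an inclusion-minimal one, $H$. Call the geodesics contained in $H$ *routes*. By hypothesis, no two routes cover $H$.

Two routes through a vertex $v$ can be *spliced*: following one from $s$ to $v$ and the other from $v$ to $t$ gives a route. Write $u<v$ if some route visits $u$ before $v$. Distance from $s$ increases strictly along routes, so splicing shows that this is a partial order on $H$, and that every chain lies on a route. Hence $H$ is not a union of two chains. By Dilworth's theorem (see the note below), it contains three pairwise incomparable vertices $a_1,a_2,a_3$. Put

$$A_i=\{v\in H:\ \text{every route through }v\text{ contains }a_i\}.$$

Then $a_i\in A_i$. No route contains two of $a_1,a_2,a_3$, so the sets $A_i$ are disjoint.

*(a) Each $A_i$ is connected.* Let $v\in A_i$, and take a route $P$ through $v$. Suppose a vertex $w$ between $v$ and $a_i$ on $P$ lay on a route avoiding $a_i$. Splicing at $w$ would give a route through $v$ avoiding $a_i$, which is impossible. So the segment of $P$ between $v$ and $a_i$ lies in $A_i$.

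*(b) The set $H\setminus(A_1\cup A_2\cup A_3)$ contains disjoint connected sets $S\ni s$ and $T\ni t$, each adjacent to every $A_i$.* Take a route $P_i$ through $a_i$. It avoids $A_j$ for $j\ne i$. In particular, $s$ and $t$ lie in no $A_j$.

Let $S$ be the union, over $i$, of the part of $P_i$ before its first vertex in $A_i$. Let $T$ be the union of the parts after the last vertex in $A_i$. Only disjointness needs checking. A vertex $v\in S\cap T$ would satisfy $a_j<v<a_i$ for some $i,j$, which is impossible.

*(c) For $i<j$ there are paths $Q_{ij}$ from $A_i$ to $A_j$, with inner vertices outside $H$, such that no vertex lies on all three paths.* The set $H\setminus A_i$ is the union of the routes avoiding $a_i$. By minimality of $H$, some $X_i\in\mathcal B$ misses it, so $X_i\cap H\subseteq A_i$.

Let $K$ be the union of the components of $G[X_i\triangle X_j]$ that meet $A_i$. If $K$ missed $A_j$, we would have $K\cap H=X_i\cap H$, and then $X_i\triangle K\in\mathcal B$ would miss $H$. So $G[X_i\triangle X_j]$ contains a path from $A_i$ to $A_j$. Let $Q_{ij}$ be one with fewest edges. Its inner vertices avoid $A_i\cup A_j$, and hence avoid $H$. Finally, no vertex belongs to all of $X_1\triangle X_2$, $X_1\triangle X_3$ and $X_2\triangle X_3$. This proves (c).

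Now contract each $A_i$ to the single vertex $a_i$. The three paths still have no common vertex, and $a_3\notin Q_{12}$. Follow $Q_{13}$ and $Q_{23}$ from $a_3$ until they first meet $Q_{12}$, at $u$ and $v$ respectively. Then $u\ne v$. Let $R_3$ be the union of these two segments, without $u$ and $v$. Split $Q_{12}$ at an edge between $u$ and $v$ into paths $R_1\ni a_1$ and $R_2\ni a_2$.

The sets $R_1,R_2,R_3$ are disjoint, connected and pairwise adjacent, and they avoid $S\cup T$. Each is adjacent to both $S$ and $T$ by (b), and $e$ joins $S$ to $T$. This is a $K_5$ minor, a contradiction. ∎

**Note.** We used this case of Dilworth's theorem [3]: *a finite poset with no three pairwise incomparable elements is a union of two chains.* Indeed, otherwise its incomparability graph is not bipartite. A shortest odd cycle $v_0v_1\dots v_{n-1}$ in that graph is chordless, with $n\ge5$. Say $v_0<v_2$. Transitivity forces $v_0<v_3$, and then $v_1<v_3$. Repeating gives $v_i<v_{i+2}$ for all $i$ modulo $n$, which is absurd.

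## 4. Proof of Proposition 1

We use the standard *switching* symmetry [2]. Switching by $U\subseteq V$ replaces $x_f$ by $1-x_f$ for each $f\in\delta(U)$. It sends $\delta(X)$ to $\delta(X\triangle U)$. It preserves the value of $\ell_{C,F}$ if we also replace $F$ by $F\triangle(C\cap\delta(U))$. So it is an affine symmetry of both $\mathrm{Cut}(G)$ and $\mathrm{Met}(G)$.

We argue by induction on $|E|$, the case $E=\emptyset$ being trivial. Suppose that some vertex $x$ of $\mathrm{Met}(G)$ is not in $\mathrm{Cut}(G)$.

**Step 1: every coordinate of $x$ is fractional.** Suppose $x_f\in\{0,1\}$. By switching we may assume $x_f=0$; for a loop this is automatic. Every cycle of $G/f$ is a cycle of $G$ or becomes one when $f$ is added. So $x$ restricts to a point of $\mathrm{Met}(G/f)=\mathrm{Cut}(G/f)$. This gives $x\in\mathrm{Cut}(G)$, a contradiction. Thus $0<x_f<1$ for all $f$, and $G$ has no loops.

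Call an odd pair *tight* if $\ell_{C,F}(x)=1$. Say that a set $X$ *satisfies* the pair if $\ell_{C,F}(\delta(X))=1$. The vertex $x$ is the only solution of the equations $\ell_{C,F}=1$ of the tight pairs. Hence no set satisfies all tight pairs.

**Step 2: averaging.** Fix an edge $e=st$. By induction, $x$ restricts to a point of $\mathrm{Cut}(G-e)$. So there is a random set $Z\subseteq V\setminus\{s\}$ such that $y=\mathbb E\,\delta(Z)$ agrees with $x$ outside $e$. Since $y\in\mathrm{Cut}(G)$, we have $y_e\neq x_e$. Switching by $\{t\}$ if necessary, assume $y_e=x_e-\varepsilon$ with $\varepsilon>0$. Then

$$\Pr[t\notin Z]=1-x_e+\varepsilon>\varepsilon.\tag{4}$$

Let $(C,F)$ be tight. By (1), $\ell_{C,F}(y)$ is the mean of a random positive odd integer.

- If $e\notin C$, this mean is $1$. So $Z$ satisfies the pair with probability $1$.
- If $e\in C$, then $e\in F$, since otherwise the mean would be $1-\varepsilon$. So the mean is $1+\varepsilon$, and $Z$ fails to satisfy the pair with probability at most $\varepsilon/2$.

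Let $\mathcal B$ be the family of subsets of $V\setminus\{s,t\}$ that satisfy all tight pairs with $e\notin C$. It is nonempty by (4). It is closed by (1) and (3), because two positive integers with sum $2$ both equal $1$. By (4), the union bound and Step 1,

> $(*)$ any two tight pairs through $e$ are satisfied by a common member of $\mathcal B$, but no member of $\mathcal B$ satisfies them all.

In particular, there is a tight pair through $e$.

**Step 3: tight pairs become geodesics.** Let $(C,F)$ be a tight pair through $e$, and let $P$ be the $s$–$t$ path $C-e$. By (1), a set $X\subseteq V\setminus\{s,t\}$ satisfies the pair exactly when

$$P\cap\delta(X)=F\setminus\{e\}.$$

Since $s\notin X$, this condition prescribes which vertices of $P$ lie in $X$. By $(*)$, any two such prescriptions agree on their common vertices. So some set $U\subseteq V\setminus\{s,t\}$, not required to be in $\mathcal B$, obeys all of them.

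Switch by $U$, replacing each $X\in\mathcal B$ by $X\triangle U$. The family $\mathcal B$ remains closed, $(*)$ still holds, and now every tight pair through $e$ has $F=\{e\}$.

For every $s$–$t$ path $P$ of $G-e$, the inequality $\ell_{P+e,\{e\}}(x)\ge1$ says that $x(P)\ge x_e$. Equality holds for at least one path. So the tight pairs through $e$ correspond exactly to the geodesics for the positive lengths $x_f$. A member of $\mathcal B$ satisfies such a pair exactly when it is disjoint from the geodesic. Thus $(*)$ contradicts Lemma 2. ∎
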